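# Scaling, rounding and teams for martingales with restricted wagers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peretz classified martingales with wagers in ℚ, V = {0} ∪ {|x| ≥ 1} and ℤ under three success criteria. Bavly and Peretz extended the comparison to other wager sets, under boundedness or well-ordering hypotheses. We prove their scaling criterion for every opposing wager set with a minimum stake, with neither hypothesis. We then treat wager sets that accumulate at 0. One gambler with wagers in B can match every unrestricted gambler exactly when dist(y,B) = O(y²) as y → 0. Finite teams are strictly stronger: for them O(y^{1+α}) suffices. A log-convex sequence of wagers matches unrestricted betting exactly when it decays at most polynomially. In particular, the wagers 1/n define computable randomness, and the wagers 2^{-n} do not.

## 1. Introduction

### Definitions

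Outcomes are ±1. A *martingale* is a real function on finite strings with $M(\sigma x)=M(\sigma)+xM'(\sigma)$. The number $M'(\sigma)$ is its *wager*. It is an *$A$-martingale* if always $|M'(\sigma)|\in A$. It is *history-independent* if $M'(\sigma)$ depends only on $|\sigma|$.

Throughout, $A,B\subseteq[0,\infty)$ each contain a positive number, and $0\in B$.

$M$ is *solvent* on an infinite sequence $X$ if $|M'|\le M$ at every prefix of $X$. The success criteria of [P] are:

- **gains:** $M$ is solvent and tends to $\infty$ along $X$;
- **oscillation:** $M$ is solvent and $\liminf M<\limsup M$ along $X$;
- **consumption:** the strategy also specifies an accumulated consumption $f$, with $f\to\infty$ along $X$ and $M\ge f$ at both successors of every prefix of $X$.

Here $f$ starts at 0, never decreases, and satisfies $f(\sigma,+1)=f(\sigma,-1)$. Consumption entails gains. Since $0\in B$, we may take all $B$-martingales to be nonnegative, by stopping them before their first insolvent bet.

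The class $(A,C)$ *implies* $(B,C')$ if every $A$-strategy admits a countable family of $B$-strategies such that, wherever the former achieves $C$, some member of the family achieves $C'$. It *anti-implies* $(B,C')$ if some history-independent $A$-strategy admits no such family. These are the notions of [P] without the computability requirements, which we discuss in Section 7.

Following [BP], $B$ *anticipates* $A$ if $(A,\text{gains})$ implies $(B,\text{gains})$, and $A$ *scales into* $B$ if $rA\subseteq\overline B$ for some $r>0$. Scaling implies anticipation: approximate the wager of $rM$ at time $n$ within $2^{-n}$, and add 2 to the initial capital. This also preserves consumption.

A set has a *minimum stake* if its positive elements are bounded away from 0. We call $B$ *universal* if it anticipates $[0,\infty)$, and *$k$-universal* if families of size $k$ always suffice for this.

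### Previous results

Chalcraft, Dougherty, Freiling and Teutsch [CDFT] proved that anticipation is equivalent to scaling for finite sets. Building on [BST] and [T], Peretz [P] determined all relations between the nine classes formed from ℚ, V and ℤ.

The strongest general results I know are those of Bavly and Peretz [BP]:

1. Anticipation is equivalent to scaling if $A$ is bounded and $B$ has a minimum stake, and also if $B$ is well ordered.
2. $B$ anticipates $A$, using one gambler, if $f(x)(A\cap[0,x])\subseteq\overline B$ for all $x$, for some nonincreasing $f\ge 0$ with $\int_0^\infty f=\infty$.

The first result leaves open the general case of a minimum stake, and does not apply when $B$ accumulates at 0. The second gives universality only when $\overline B$ contains an interval $[0,\delta]$. Later work of Barmpalias and Fang [BF] concerns a different, time-dependent restriction.

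### New results

**Theorem 1.** Let $B$ have a minimum stake and let $A$ be arbitrary. Then $B$ anticipates $A$ if and only if $A$ scales into $B$.

More generally, each filled entry below is the exact condition for its row to imply its column. When the condition fails, the row anti-implies the column.

| | $(B,$ gains$)$ | $(B,$ consumption$)$ | $(B,$ oscillation$)$ |
|---|---|---|---|
| $(A,$ gains$)$ | $A$ scales into $B$ | not classified here | never |
| $(A,$ consumption$)$ | $A$ scales into $B$ | $A$ scales into $B$ | never |
| $(A,$ oscillation$)$ | $A$ has a minimum stake | $A$ has a minimum stake | $A$ has a minimum stake |

For example, $B=\{0\}\cup\big([1,\infty)\setminus\bigcup_n(n!,n!+n)\big)$ does not anticipate the integers. This set is not well ordered, and every bounded set of positive integers scales into it, so [BP] does not decide this case.

Let $\operatorname{cov}(E,\delta)$ be the least number of closed intervals of length $\delta$ that cover $E$. Call $B$ *thin* if, for every $\eta>0$, there are arbitrarily large $L$ for which some $y\in(0,1/L]$ satisfies
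$$\operatorname{cov}(B\cap[0,y],\,y/L)\le L^\eta .$$

**Theorem 2.**

(a) $B$ is 1-universal if and only if $\operatorname{dist}(y,B)=O(y^2)$ as $y\downarrow0$.

(b) Suppose $\operatorname{dist}(y,B)=O(y^{1+\alpha})$ as $y\downarrow 0$, where $0<\alpha\le1$. Then $B$ is $k$-universal whenever $(1+\alpha)^k\ge2$. Moreover, $([0,\infty),\text{gains})$ implies both $(B,\text{consumption})$ and $(B,\text{oscillation})$.

(c) If $B$ is thin, it is not universal. In fact $([0,1],\text{consumption})$ anti-implies $(B,\text{gains})$.

**Corollary 3.**

(a) Let $b_n\downarrow0$ with $b_{n+1}/b_n$ nondecreasing. Then $\{0\}\cup\{b_n:n\ge1\}$ is universal if and only if $b_n\ge cn^{-p}$ for some $c,p>0$ and all $n$.

(b) For $p\ge1$, the least $k$ for which $B_p=\{0\}\cup\{n^{-p}:n\ge1\}$ is $k$-universal satisfies
$$(p+1)/2\le k\le\lceil p\rceil .$$

Thus the single and countable anticipation of [BP] are different relations. The wagers $1/n^2$ need exactly two gamblers, and the necessary team size can be arbitrarily large.

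The scaling criterion also holds for a class of sets with no minimum stake.

**Theorem 4.** Let $B$ be closed and countable, with $qB=B$ for some $q\in(0,1)$. Then $B$ anticipates an arbitrary set $A$ if and only if $A$ scales into $B$. If $A$ does not scale, a periodic sequence of wagers from $A$ witnesses the failure.

For example, the powers of 2 do not anticipate $\{1,3\}$. The floating-point sets $\{m2^e:m,e\in\mathbb Z,\ 0\le m<2^d\}$ become strictly stronger with each additional digit, since they have exactly $2^{d-1}$ points in each interval $[t,2t)$.

Besides standard martingale theory, we use Austin's theorem [A]: the squared increments of an $L^1$-bounded martingale have a finite sum almost surely.

## 2. Opponents with a minimum stake

**Proposition 5.** Suppose $B$ has a minimum stake and $A$ does not scale into $B$. There is a history-independent $A$-strategy with the following property. For every countable family of nonnegative $B$-martingales, it achieves consumption on some sequence along which each member of the family is eventually constant.

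As in [BP], we study the ratio of the two capitals. We control it by a change of measure (Doob's $h$-transform), which also keeps our capital above a growing barrier. The barrier pays for unbounded wagers.

### The strategy

Rescale so that $1\in A$ and $B\cap(0,1)=\emptyset$. Let $D\ni1$ be a countable dense subset of $A\setminus\{0\}$. Choose $d_1,d_2,\ldots\in D$, listing each element infinitely often, with $1/j\le d_j\le j$. This is possible by padding with 1s.

Put $n_1=0$, $n_j=2^{2^j}$ for $j\ge2$, and $I_j=[n_j,n_{j+1})\cap\mathbb Z$. At time $n\in I_j$, the martingale $M$ bets $a_n=d_j$ on $+1$. Let $S_0$ be its initial capital, and put
$$S_n=S_0+\sum_{i<n}a_i,\qquad H_n=S_n^{1/4},\qquad m(\sigma)=M(\sigma)/H_{|\sigma|}.$$
We have $a_n=n^{o(1)}$ and $S_n=n^{1+o(1)}$. Fix an integer $S_0\ge16$ so large that $2a_n\le H_n$ for all $n$.

Since $M(\sigma)\le S_{|\sigma|}$ and $H_{n+1}-H_n\le a_nH_n/S_n$, we have
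$$K(H_{n+1}-H_n)\le a_n\qquad\text{if } |\sigma|=n\text{ and }0\le K\le m(\sigma).\tag{1}$$
Consequently, when $m(\sigma)\ge0$,
$$m(\sigma,+1)\ge m(\sigma),\qquad m(\sigma,-1)\ge m(\sigma)-1.\tag{2}$$

A *condition* is a pair $(\sigma,K)$ with $2\le K\le m(\sigma)$. Its tree $T(\sigma,K)$ consists of the extensions $\tau$ of $\sigma$ such that $m\ge K$ at every string from $\sigma$ to $\tau$ inclusive. Appending $+1$s keeps a string in the tree and drives $m$ to infinity.

In the next two lemmas, $(\sigma,K)$ is a condition and $N$ is a nonnegative $B$-martingale.

**Lemma 6.** Along some infinite path through $T(\sigma,K)$, we have $N/M\to0$.

*Proof.* Extend $\sigma$ by $+1$s to a large length $s$. The capital is then $M_s=s^{1+o(1)}$. Continue at random, under two laws:

- under $\mathbf P$ the outcomes are fair;
- under $\mathbf P^*$ the outcome $x$ has conditional probability $(M_n+xa_n)/(2M_n)$.

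Stop everything at the first time $\zeta\ge s$ at which $m<K$, and write $M_n,N_n$ for the stopped capitals. Before $\zeta$ we have $M_n\ge4a_n$, so $M_n$ is always positive. On histories up to time $n$, the density of $\mathbf P^*$ with respect to $\mathbf P$ is $M_n/M_s$.

*Step 1: $\mathbf P^*(\zeta=\infty)>0$ for large $s$.* For $n>s$ let $R=(\sum_{s\le i<n}a_i^2)^{1/2}$. We claim that
$$\mathbf P(\zeta>n)\le3M_s/R.\tag{3}$$
We may assume $R>M_s$. Let $\eta$ be the first time after $s$ at which $M\ge R$. The maximal inequality gives $\mathbf P(\eta<n)\le M_s/R$. At time $\theta=\min(n,\zeta,\eta)$ we have $0\le M_\theta\le2R$. Hence
$$R^2\,\mathbf P(\theta=n)\le\mathbf E\sum_{s\le i<\theta}a_i^2\le\mathbf E M_\theta^2\le2RM_s .$$
Adding the two bounds gives (3).

For $n\ge2s$ we have $R\ge n^{1/2-o(1)}$, uniformly in $s$. Since $M_\zeta<KH_\zeta$, the density formula gives
$$\mathbf P^*(n<\zeta\le2n)\le\frac{3KH_{2n}}R\le n^{-1/4+o(1)},\qquad
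\mathbf P^*(\zeta\le2s)\le\frac{KH_{2s}}{M_s}=s^{-3/4+o(1)}.$$
Summing over $n=2s,4s,8s,\ldots$ shows that $\mathbf P^*(\zeta<\infty)\to0$ as $s\to\infty$. Fix $s$ for which this probability is less than 1.

*Step 2: $\mathbf P^*$-almost surely,*
$$\sum_{n\ge s:\ a_n=d}M_{n+1}^{-2}=\infty\qquad\text{for every }d\in D.\tag{4}$$
Before $\zeta$, the conditional $\mathbf P^*$-expectation of $M_{n+1}^2-M_n^2$ is $3a_n^2$. So for large $j$ and $n\in I_j$,
$$\mathbf E^*M_{n+1}^2\le M_s^2+3j^2n_j+3d_j^2|I_j|\le4d_j^2|I_j| .$$
Thus $Z_j=(d_j|I_j|)^{-2}\sum_{n\in I_j}M_{n+1}^2$ has expectation at most 4. By Fatou's lemma, $\liminf_{j:\,d_j=d}Z_j<\infty$ almost surely, for each $d\in D$. By Cauchy–Schwarz, $\sum_{n\in I_j}M_{n+1}^{-2}\ge1/(d_j^2Z_j)$. This proves (4).

*Step 3.* The ratio $\rho_n=N_n/M_n$ is a nonnegative $\mathbf P^*$-martingale. Almost surely it has a finite limit $r$, and $\sum(\rho_{n+1}-\rho_n)^2<\infty$ by Austin's theorem. Choose a path with these two properties, with (4), and with $\zeta=\infty$.

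If $b_n$ is the wager of $N$ on this path, then
$$|\rho_{n+1}-\rho_n|=|b_n-\rho_na_n|/M_{n+1}.$$
By (4), $\liminf_{n:\,a_n=d}|b_n-\rho_nd|=0$ for every $d\in D$. Hence $rD\subseteq\overline B$, and so $rA\subseteq\overline B$. Since $A$ does not scale into $B$, we get $r=0$. ∎

**Lemma 7.** There is a condition $(\tau,K')$ with $\tau\in T(\sigma,K)$ and $K'\ge K+1$, such that $N'=0$ throughout $T(\tau,K')$.

*Proof.* We first show that
$$U=\{\tau\in T(\sigma,K):m(\tau)\ge K+1+N(\tau)\}$$
is nonempty. Append $+1$s to $\sigma$ to obtain a condition $(\sigma',2K)$, and apply Lemma 6 to it. Follow the resulting path to time $n_j$, where $j$ is large and $d_j=1$. There $N\le M/4$, so $M-2N\ge M/2\ge KH_{n_j}$.

During $I_j$, make $N$ lose whenever it bets, and otherwise play $+1$. In each round $M-2N$ increases by at least 1. By (1), $KH$ increases by at most 1. Inductively $M-2N\ge KH$, so we stay in $T(\sigma,K)$. At the end of the block,
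$$N\le S_{n_j}=n_j^{1+o(1)},\qquad m\ge|I_j|/H_{n_{j+1}}=n_j^{3/2+o(1)}.$$
For large $j$ we have therefore reached $U$.

We now use a minimisation argument as in [BST]. Choose $\tau\in U$ with $N(\tau)<\inf_UN+1$, and put $K'=K+1+N(\tau)$. Suppose $N$ bets somewhere in $T(\tau,K')$, and take a shortest such string. There $N$ equals $N(\tau)$. By (2), the successor $\upsilon$ at which $N$ loses satisfies
$$N(\upsilon)\le N(\tau)-1,\qquad m(\upsilon)\ge K'-1\ge K+1+N(\upsilon).$$
So $\upsilon\in U$, contradicting the choice of $\tau$. ∎

*Proof of Proposition 5.* Start with the empty string and $K=2$. Apply Lemma 7 to each opponent in turn, appending one $+1$ after each application. (Pad a finite family with zero martingales.) The trees are nested, and the strings converge to a sequence $X$.

Every opponent is eventually constant on $X$. We have $m\ge2$ along $X$, so $M\ge H$ at both successors of each prefix, by (2). Hence $M$ achieves consumption with $f(\sigma)=\lfloor H_{|\sigma|}\rfloor-\lfloor H_0\rfloor$. ∎

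**Remark.** The paper [BP] also allows $0\notin B$, and the first assertion of Theorem 1 remains true then. The only new case is that $A$ scales into $B\cup\{0\}$ but not into $B$, which forces $0\in A$.

In that case let $M$ make a fixed positive bet, abstain for $3^n$ rounds (where $n$ is the current time), and repeat. Let $M$ win every bet. In the other rounds, make the first still-solvent opponent lose. That opponent cannot abstain and has capital $O(2^n)$, so it eventually becomes insolvent. By induction every opponent does.

## 3. Rounding: proof of Theorem 2(a) and (b)

Peretz [P] obtains bounded wagers by tracking $\log M$. Concavity of the logarithm leaves a quadratic surplus, which we spend on rounding errors. In a team, each gambler bets on the error left by the preceding ones.

*Proof of (b).* Fix $C,y_0>0$ and a map $R:[-y_0,y_0]\to B\cup(-B)$ with
$$|R(y)-y|\le C|y|^{1+\alpha}.$$
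Let $M$ be any martingale. Stopping it before insolvency and adding 1, we may assume $M\ge1$ everywhere. Then $z=M'/M$ lies in $(-1,1)$.

Gambler $i\in\{1,\ldots,k\}$ has a working capital $W_i\in(0,2]$, initially 1. Let $c>0$ be a small constant. In each round define the wagers $b_i$ by
$$e_0=cz,\qquad b_i=R(W_ie_{i-1}),\qquad e_i=e_{i-1}-b_i/W_i .$$
Since $W_i\le2$, we have $|e_i|\le2C|e_{i-1}|^{1+\alpha}$. For small $c$, all arguments of $R$ lie in its domain and $|e_i|\le|e_{i-1}|/2$. Since $(1+\alpha)^k\ge2$, we also have $|e_k|\le C_1c^2z^2$, where $C_1$ depends only on $C,\alpha,k$.

Require in addition that $c\le1/(8(C_1+9))$. The fractions $u_i=b_i/W_i$ satisfy
$$\sum_iu_i=cz-e_k,\qquad\sum_i|u_i|\le3c|z|\le\tfrac12 .$$
We use $\log(1+v)\ge v-v^2$ for $|v|\le\frac12$, and $\log(1+v)\le v-v^2/8$ for $|v|<1$. For either outcome $x$,
$$\sum_i\log(1+xu_i)\ \ge\ cxz-(C_1+9)c^2z^2\ \ge\ c\log(1+xz).$$
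So the working capitals remain positive, and
$$W_1\cdots W_k/M^c\quad\text{does not decrease in a betting round.}\tag{5}$$

If a round leaves $W_i>2$, then $W_i\le3$. Gambler $i$ removes 1 from the working capital and consumes it in the next round. This restores $W_i\in(0,2]$.

Suppose $M\to\infty$. If there were only finitely many removals, (5) would give $W_1\cdots W_k\to\infty$, although this product is at most $2^k$. So some gambler removes money infinitely often. That gambler achieves consumption, and hence gains.

For oscillation, let $N_1,\ldots,N_k$ be the martingales just constructed, counting removed money as part of the capital. Their wagers have size at most 1. For each $\ell\le k$, form another team with the same betting rule, but replace removals by *interruptions*. When $W_i>2$, the other gamblers abstain while gambler $i$ bets $-N_\ell'$, until $W_i\le1$. This keeps $W_i$ positive. If several gamblers exceed 2, treat them in turn.

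If $M\to\infty$, then $N_\ell\to\infty$ for some $\ell$. In team $\ell$ every interruption ends, and by (5) there are infinitely many. So some member has capital above 2 infinitely often and at most 1 infinitely often. ∎

*Proof of (a).* Sufficiency is (b) with $\alpha=k=1$.

For necessity, suppose $\operatorname{dist}(y,B)/y^2$ is unbounded as $y\downarrow0$. Put $c_j=2^{-j}$ and choose $0<y_j\le c_j/2$ with
$$g_j:=\operatorname{dist}(y_j,B)\ge2y_j^2/c_j .$$
The martingale $M$ starts with capital 1 and plays in phases. At the start of phase $j$ it sets aside everything except a working capital $Z=1$. It then bets $(y_j/c_j)Z$ on $+1$ until $Z\ge2$.

Let $N$ be a nonnegative $B$-martingale, with current wager $b$. Since $0\in B$, we have $|b-y_j|\ge g_j$ even when $b<0$. Play $x=\operatorname{sign}(y_j-b)$. Then $N-c_j\log Z$ changes by at most
$$x(b-y_j)+y_j^2/c_j\le-g_j/2 .$$
Since $N\ge0$, the phase must end. Throughout the phase $Z\le3$, so $N$ exceeds its value at the start of the phase by at most $c_j\log3$. Thus $N$ is bounded. Each phase adds at least 1 to the money set aside, so $M\to\infty$. ∎

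## 4. Steering: proof of Theorem 2(c)

In this section assume one of the following:

- (i) $B$ is thin and $A=[0,1]$;
- (ii) $B$ has a minimum stake and $A$ does not.

Case (ii) is needed for Theorem 1. We choose outcomes so as to decrease a potential, as in vector balancing games [S].

**Lemma 8.** Fix $w_1,\ldots,w_k>0$ and $0<\varepsilon\le\frac12$. There are wagers $a_0,\ldots,a_{\ell-1}\in A\cap(0,1]$ with the following property.

Let $N_1,\ldots,N_k$ be nonnegative $B$-martingales, and put $\Phi=\sum_iw_i\log(1+N_i)$. Suppose $\Phi(\sigma)\le2$, and let $s\in\{-1,1\}$. Then $\sigma$ has a continuation $x_0,\ldots,x_{\ell-1}$ along which $\Phi\le\Phi(\sigma)+\varepsilon$, and for which $u_n=\sum_{i<n}a_ix_i$ satisfies
$$|u_n|\le2\quad(n\le\ell),\qquad|u_\ell-s|\le\varepsilon .$$

*Proof.* By symmetry assume $s=1$. Let $\psi(u)=\frac\varepsilon3e^{-\lambda u}$, with $\lambda>0$ chosen so that $\psi(-1)=4$. Put $\Psi=\Phi+\psi(u)$ and $\nu=\sum_{n<\ell}a_n^2$. All constants below are positive and depend only on $k,w,\varepsilon,B$. The wagers will be chosen with $\nu$ as small as we wish.

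*First part: while $|u|<1$.* Let $b=(b_i)$ be the opponents' current wagers, and let $\|b\|=\max_i|b_i|$. Put
$$\Lambda=\sum_i\frac{w_ib_i}{1+N_i}+\psi'(u)a_n,$$
and play an outcome $x$ with $x\Lambda=-|\Lambda|$.

If $\Phi\le3$, each $N_i$ is bounded by a constant, and $|b_i|\le N_i$. Taylor's theorem then gives
$$\Psi_{n+1}-\Psi_n\le-G_n+Ca_n^2,\qquad\text{where }G_n=|\Lambda|+c\|b\|^2 .$$
If $C\nu\le\varepsilon/3$, induction shows that throughout the first part, including its endpoint,
$$0\le\Psi_n\le\Phi(\sigma)+\tfrac23\varepsilon-\sum_{i<n}G_i .\tag{6}$$
In particular $\Phi\le3$ persists, $u>-1$, and $\sum G_i\le3$.

We now choose the wagers so that $\sum G_i>3$ if the first part lasts for all $\ell$ rounds. It must therefore end earlier, at some $u^*\in[1,1+\sqrt\nu]$.

*The wagers in case (ii).* Repeat a small positive $a\in A$ for $\lceil a^{-3/2}\rceil$ rounds. Then $\nu=O(\sqrt a)$. If $b=0$, then $G_n=|\psi'(u)|a$. Otherwise the minimum stake bounds $G_n$ below by a constant. In both cases $G_n\ge c'a$, so the total would be at least $c'a^{-1/2}>3$.

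*The wagers in case (i).* Take a large $L$ and $0<y\le1/L$ with
$$J:=\operatorname{cov}(B\cap[0,y],y/L)\le L^{1/(6k)} .$$
Put $R=\lfloor L^{1/5}\rfloor$ and $a=y/R^2$. For large $L$ we have $(2J)^k<R$. A *cycle* consists of the $R$ wagers $a(1+h/R)$, $h=0,\ldots,R-1$. Use $\lceil R/y^2\rceil$ cycles. Then $\nu\le8/R^2$.

We claim that every complete cycle in the first part contains a round with $G_n\ge c'y^2$. This gives a total of at least $c'R>3$, as required.

The claim is clear if some round has $\|b\|>y$. Otherwise, $u$ and the $N_i$ move by $O(Ry)$ during the cycle. Let $g_i$ and $t$ be the values of $w_i/(1+N_i)$ and $-\psi'(u)$ at the start of the cycle. Note that $t$ is bounded below by a constant. In round $h$,
$$\Lambda=g\cdot b-ta(1+h/R)+O(Ry^2),\qquad\text{and}\qquad Ry^2\le y/R^4 .$$

The possible values of $g\cdot b$ lie in at most $(2J)^k<R$ intervals, each of length $O(y/L)=O(y/R^5)$. The $R$ targets $ta(1+h/R)$ have spacing $ty/R^3$. For large $R$, each interval comes within $ty/(3R^3)$ of at most one target. So some target is at least that far from every interval. In the corresponding round,
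$$|\Lambda|\ge ty/(4R^3)\ge ty^2/4 .$$
This proves the claim.

*Second part: the remaining rounds.* Play the outcome that minimises $\Phi+(u-u^*)^2/\sqrt\nu$. By concavity of the logarithm, the average increase of this quantity over the two outcomes is at most $a_n^2/\sqrt\nu$. With (6), this gives
$$\Phi+(u-u^*)^2/\sqrt\nu\le\Phi(\sigma)+\tfrac23\varepsilon+\sqrt\nu$$
until the end. For small $\nu$ it follows that $\Phi\le\Phi(\sigma)+\varepsilon$ and $|u-1|\le\varepsilon$ throughout this part. ∎

**Proposition 9.** Under (i) or (ii), there is a history-independent $A$-martingale $M$, with a fixed consumption plan, having the following property. For each countable family of nonnegative $B$-martingales, there is a sequence on which $M$ achieves consumption and a sequence on which $M$ oscillates, and every member of the family is bounded on both.

*Proof.* Give $M$ initial capital 5 and define its phases recursively. If phase $j\ge1$ starts at time $t_j$, put $w_j=2^{-j}/(j2^{t_j})$. In that phase use the wagers of Lemma 8 for $w_1,\ldots,w_j$ and $\varepsilon=2^{-j}$. This schedule does not depend on the opponents.

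List the opponents as $N_1,N_2,\ldots$, padding with zero martingales so that $N_j$ has initial capital at most $j$. A nonnegative martingale at most doubles in one round. Hence $w_j\log(1+N_j)\le2^{-j}$ at time $t_j$.

Given any signs $s_1,s_2,\ldots$, apply Lemma 8 in phase $j$ to $N_1,\ldots,N_j$ and $s_j$. Adding the $j$th opponent raises $\Phi$ by at most $2^{-j}$, and so does playing phase $j$. Thus $\Phi\le2$ throughout, and every opponent is bounded.

The gain of $M$ in phase $j$ is within $2^{-j}$ of $s_j$. During that phase, $M\ge2+\sum_{i<j}s_i$. If all $s_j=1$, then $M$ can consume 1 per completed phase. If the signs are $1,-1,1,-1,\ldots$, then $M$ is solvent and oscillates. ∎

Case (i) proves Theorem 2(c).

## 5. Proof of Theorem 4

Suppose $A$ does not scale into $B$. The closed sets $\{r\in[q,1]:ra\in B\}$, for $a\in A\setminus\{0\}$, have empty intersection. By compactness and $qB=B$, some finite set $\{a_1,\ldots,a_h\}\subseteq A\setminus\{0\}$ already fails to scale into $B$. Let $M$ bet $a_1,\ldots,a_h$ cyclically on $+1$, with initial capital $\max_ja_j$.

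Choose positive reals $\beta_1,\beta_2,\ldots$ that are linearly independent over the countable field generated by $B$ and the $a_j$.

**Claim.** For each $k$ there is $\gamma_k>0$ such that
$$\max_{j\le h}|w\cdot b^j-ta_j|\ge\gamma_kt\tag{7}$$
for all $t\ge0$, all $b^1,\ldots,b^h\in(B\cup-B)^k$, and all $w$ with $w_i\in\beta_iq^{\mathbb Z}$.

*Proof.* Since $qB=B$, we may assume $w_i=\beta_i$. Multiplying by a power of $q$, we may also assume that $(t,b^1,\ldots,b^h)$ has maximum norm in $[q,1]$. These tuples form a compact set, so it suffices to show that the left side of (7) never vanishes on it.

If it vanishes, then $w\cdot(b^j/a_j-b^1/a_1)=0$ for every $j$. Linear independence gives $b^j/a_j=b^1/a_1$. A nonzero coordinate of $b^1$ would then scale $\{a_1,\ldots,a_h\}$ into $B$. So all $b^j$ vanish and $t=0$, a contradiction. ∎

Let $N_1,N_2,\ldots$ be nonnegative $B$-martingales. We use large thresholds $\mu_k\to\infty$, depending only on $k$, $\gamma_k$ and the $a_j$. Play $+1$ until a cycle starts with $M\ge\mu_1$.

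Stage $k$ begins at the start of a cycle, with capital $M=\xi\ge\mu_k$. Choose $w_k\in\beta_kq^{\mathbb Z}$ so that $w_kN_k\le2^{-k}$ at this moment. Put
$$\Phi=\sum_{i\le k}w_iN_i,\qquad\psi(v)=2^{-k-1}(\xi/v)^{k+3},\qquad\Psi=\Phi+\psi(M).$$
Assume inductively that the initial value $\Phi_0$ of $\Phi$ in this stage is at most 2. When $M$ bets $a_j$ and the first $k$ opponents bet $b$, put $\Lambda=w\cdot b+\psi'(M)a_j$. Play an outcome $x$ with $x\Lambda=-|\Lambda|$.

Consider a cycle that starts with $M=v\ge\xi/2$, and let $t=|\psi'(v)|\le4(k+3)/v$. Within distance $\sum_ja_j$ of $v$ we have
$$\psi'=-t+O(t/v),\qquad\psi''=O(t/v).$$
The implied constants depend only on $k$ and the $a_j$. Each round therefore changes $\Psi$ by at most $-|\Lambda|+O(t/v)$. By (7), some round of the cycle has $|\Lambda|\ge\gamma_kt-O(t/v)$. So if $\mu_k$ is large enough:

- $\Psi$ falls by at least $\gamma_kt/2$ over the cycle;
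- within the cycle, $\Psi$ exceeds its starting value by at most $2^{-k-1}$.

Inductively, $\Psi\le\Phi_0+2^{-k}<4=\psi(\xi/2)$ throughout the stage, and so $M>\xi/2$. Since $\Psi\ge0$, the values of $t$ are summable over the cycles. Thus $M$ would tend to infinity if the stage went on forever. End the stage at the first later cycle start with $M\ge\mu_{k+1}$.

Adding opponent $k$ and playing stage $k$ each raise $\Phi$ by at most $2^{-k}$. So $\Phi\le2$ always, and every $N_i$ is bounded. In stage $k$ we have $M>\mu_k/2$, so $M$ is solvent and tends to infinity. ∎

## 6. Proofs of Theorem 1 and Corollary 3

*Proof of Theorem 1.* The three scaling entries follow from Proposition 5 and the scaling argument of Section 1.

For the other entries we use an observation from [P]. A *predictor* is a partial map from strings to outcomes. It *wins* on $X$ if it is defined at infinitely many prefixes of $X$ and is correct at all of them.

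Suppose a martingale with minimum stake $\delta$ oscillates on $X$, and let $\ell$ be its limit inferior. Take a rational $r\in(\ell,\ell+\delta/2)$ and a time $n_0$ after which the capital exceeds $\ell-\delta/2$. After $n_0$, every nonzero bet placed at capital below $r$ wins, and there are infinitely many such bets. Letting $(r,n_0)$ vary, we get countably many predictors, one of which wins wherever the martingale oscillates. Conversely, from a winning predictor, the wagers 0 and any one $b>0$ suffice to achieve each of the three criteria.

*The last row.* If $A$ has a minimum stake, this observation gives all three implications. Otherwise, enlarge the given family of $B$-martingales by adding the gaining strategies built from its members' predictors. By Proposition 9 in case (ii), $M$ oscillates on a sequence where the enlarged family is bounded. There no original member achieves any of the criteria.

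*The two entries "never".* Use the martingale and the conditions of Section 2, whose definitions do not need the non-scaling hypothesis. Given a condition $(\sigma,K)$ and a predictor, append $+1$s to reach a condition $(\sigma',K+1)$.

If the predictor is undefined throughout $T(\sigma',K+1)$, keep this condition. Otherwise move to a string in that tree where it is defined, and play the opposite outcome. By (2), the resulting string forms a condition with $K$. In either case the predictor wins on no path through the new tree.

Do this in turn for all the predictors of all the opponents, appending one $+1$ each time. On the resulting sequence $M$ achieves consumption and no opponent oscillates. ∎

*Proof of Corollary 3(a).* Write $B=\{0\}\cup\{b_n\}$. Suppose $b_n\ge cn^{-p}$, where we may take $p\ge1$. The numbers $\delta_n=\log(b_n/b_{n+1})$ are nonincreasing, so
$$n\delta_n\le\log(b_1/b_{n+1})=O(\log n).$$
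Hence $\delta_n=O(n^{-1/2})=O(b_{n+1}^{1/(2p)})$. For $y\in[b_{n+1},b_n]$ this gives
$$\operatorname{dist}(y,B)\le b_{n+1}(e^{\delta_n}-1)=O(y^{1+1/(2p)}),$$
and Theorem 2(b) applies.

If there is no such bound, then for each $p$ there are infinitely many $n$ with $b_n<n^{-p}$. For these $n$ take $y=\sqrt{b_n}$ and $L=1/y$. Then $\operatorname{cov}(B,y/L)\le n\le L^{2/p}$. So $B$ is thin, and Theorem 2(c) applies. ∎

*Proof of Corollary 3(b).* We have $\operatorname{dist}(y,B_p)=O(y^{1+1/p})$ and $(1+1/p)^{\lceil p\rceil}\ge2$. Theorem 2(b) gives the upper bound.

Suppose $B_p$ is $k$-universal. Adding the $k$ nonnegative martingales of a team shows that
$$E=\{|\pm b_1\pm\cdots\pm b_k|:b_i\in B_p\}$$
is 1-universal. By Theorem 2(a), every point of $[0,\sqrt\delta]$ is within $O(\delta)$ of $E$. So $\operatorname{cov}(E,\delta)\ge c\delta^{-1/2}$ for small $\delta$.

On the other hand, cover the $n$ largest points of $B_p$ individually and cover $[0,n^{-p}]$ by consecutive intervals, with $n=\lceil\delta^{-1/(p+1)}\rceil$. This gives $\operatorname{cov}(B_p,\delta)=O(\delta^{-1/(p+1)})$, and hence $\operatorname{cov}(E,\delta)=O(\delta^{-k/(p+1)})$. Therefore $k\ge(p+1)/2$. ∎

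## 7. Computability and remaining cases

Call a sequence *$B$-valued random* if no computable $B$-martingale achieves gains on it.

Suppose $B$ is a computably enumerable set of rationals satisfying the hypothesis of Theorem 2(b). After decreasing $\alpha$ to a rational and enlarging $C$, a rounding map on the rationals can be computed by search. The teams of Section 3 are then computable from any rational-valued $M$. Rational-valued martingales suffice to define computable randomness. Hence **$B$-valued randomness equals computable randomness**, and the same holds with consumption or oscillation as the success criterion. This applies to $B_p$ for every integer $p\ge1$.

The negative results defeat arbitrary countable families, so they defeat all computable $B$-martingales. The witness in Proposition 5 is computable when $A$ is a computably enumerable set of rationals. The witness in Theorem 4 is computable whenever $A\subseteq\mathbb Q$. In particular, some sequence is random for all power-of-two wagers, although alternately betting 1 and 3 on $+1$ succeeds on it. I do not claim that the witness in Proposition 9 is computable for arbitrary sets.

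Two classifications remain incomplete. First, for irregular $B$ accumulating at 0 there is a gap between parts (b) and (c) of Theorem 2, so anticipation is not characterised for all pairs of sets. Second, scaling alone does not decide the omitted entry of Theorem 1: gains imply consumption for $A=B=V$, but not for $A=B=\mathbb Z$ [P, T].
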